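\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{notat}{Notation}[section]
\newtheorem{quest}{Question}[section]
\newtheorem*{claim}{Claim}

\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\RK}{\leq_{\mathsf{RK}}}
\newcommand{\RB}{\leq_{\mathsf{RB}}}

\title{$(2,\aleph_0)$-selective ultrafilters without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

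\begin{document}
\begin{abstract}
Raghavan and Stepr\=ans forced a $(2,\aleph_0)$-selective ultrafilter, generated by disjoint unions of finite cliques, into a model with no nowhere dense ultrafilters.
It is proved here in $\ZFC$ that there is such an ultrafilter above every ultrafilter on $\omega$.
The construction also shows that the Rudin--Keisler order is never dense, and it determines the sets of dimensions in which a thick ultrafilter can be selective or weakly selective.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Ultrafilters defined by partition properties are usually easy to construct from the Continuum Hypothesis and, with more effort, possible to eliminate by forcing.
Selective ultrafilters were eliminated by Kunen \cite{Ku}.
Shelah \cite{Sh} eliminated the much larger class of nowhere dense ultrafilters of Baumgartner \cite{Ba}, those $\cU$ such that every function from $\omega$ to $\mathbb Q$ sends some member of $\cU$ to a nowhere dense set.
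More recently, Cancino-Manr\'iquez and Zapletal \cite{CZ} have obtained models with no nowhere dense ultrafilters in which the continuum is arbitrarily large and every ultrafilter is Tukey top.

A different weakening of selectivity arose in the work of Barto\v{s}ov\'a and Zucker \cite{BZ} on the Samuel compactification of $S_\infty$.
Roughly, an ultrafilter of graphs on $\omega$ is $(2,d)$-selective if every colouring of $d$-sets is constant on the $d$-cliques of one of its members.
Barto\v{s}ov\'a and Zucker gave examples under $\CH$ and asked, in their Question~7.7, whether $(2,3)$-selective ultrafilters exist in $\ZFC$.
Raghavan and Stepr\=ans \cite{RS} then proved the consistency of there being no nowhere dense ultrafilters together with a $(2,\aleph_0)$-selective ultrafilter, one that is $(2,d)$-selective for all $d$.
They did this by inserting additional partial orders into a variant of Shelah's iteration, and they left open whether the insertion was needed.

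The forcing of \cite{RS} gives more than the statement of that theorem.
Its generic objects are sequences of homogeneous sets $H_n\subseteq n$, and the resulting ultrafilter is generated by the graphs $\bigcup_n[\{n\}\times H_n]^2$.
So the conclusion of Ramsey's Theorem is obtained in its usual form, with homogeneous sets of vertices, inside each piece of a fixed partition.
The following definition isolates this property.

\begin{defin}\label{piRamsey}
Let $\pi:X\to Z$ be a finite-to-one map between countable sets, and call its fibres \emph{blocks}.
For $H\subseteq X$ let $[H]^d_\pi$ be the set of those $d$-element subsets of $H$ that lie in a single block.
An ultrafilter $\cH$ on $X$ is \emph{$\pi$-Ramsey} if for every $d\geq 1$:
\begin{enumerate}
\item $[H]^d_\pi\neq\varnothing$ for all $H\in\cH$;
\item every $P:[X]^d\to 2$ is constant on $[H]^d_\pi$ for some $H\in\cH$.
\end{enumerate}
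\end{defin}

The purpose of this paper is to remove the forcing.
It will be seen in \S\ref{Sel} that the question of Barto\v{s}ov\'a and Zucker has a short answer, which seems to have gone unnoticed: the Fubini square of any non-principal ultrafilter is $(2,\aleph_0)$-selective.
However, Fubini squares are not generated by disjoint unions of cliques unless there is a selective ultrafilter, so they do not account for what is built in \cite{RS}.
The main result, Theorem~\ref{Main}, does.
It states that, in $\ZFC$, \emph{for every ultrafilter $\cV$ on $\omega$ there are a finite-to-one $\pi$ and a $\pi$-Ramsey ultrafilter $\cH$ such that $\cV$ is a finite-to-one image of $\pi(\cH)$}.
Hence ultrafilters of the kind forced in \cite{RS} are present in all of the models mentioned above, and all three questions posed in \cite{RS} have negative answers.

The construction is carried out in \S\ref{Con} for an arbitrary Ramsey class, and \S\ref{App} draws two further conclusions from it.
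Theorem~\ref{Succ} shows that $\cH$ is an immediate successor of $\pi(\cH)$ in the Rudin--Keisler order.
Immediate successors are known to exist under $\CH$ (see \cite[\S16]{Bl} and the overview in \cite{PS}), as are ultrafilters above a given one that are minimal relative to a single partition (see \cite{PRRS} and \cite{FW}), but no earlier $\ZFC$ example is known to the author.
Theorem~\ref{Spec} finds, for each $m\geq2$, all of the implications among the properties of being $(m,d)$-selective and weakly $(m,d)$-selective.

\section{Selectivity and cliques}\label{Sel}
\subsection{Definitions}
All ultrafilters are non-principal and live on countable sets.
As usual, $f(\cU)=\{Y : f^{-1}(Y)\in\cU\}$, the relation $\cV\RK\cU$ means that $\cV=f(\cU)$ for some $f$, and $\cV\RB\cU$ means that $f$ can be taken to be finite-to-one.
The next definition is from \cite{BZ}, apart from its last sentence, which is from \cite{RS}.

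\begin{defin}
For $A\subseteq[X]^m$ and $d\geq m$ put $\lambda^{d-m}(A)=\{s\in[X]^d : [s]^m\subseteq A\}$.
Call $A$ \emph{thick} if none of these sets is empty, and call a filter \emph{thick} if all its members are.
For a thick filter $\cU$ on $[X]^m$, the sets $\lambda^{d-m}(A)$ with $A\in\cU$ generate a filter $\lambda^{d-m}(\cU)$.
A thick ultrafilter $\cU$ is \emph{$(m,d)$-selective} if $\lambda^{d-m}(\cU)$ is an ultrafilter, and \emph{weakly $(m,d)$-selective} if exactly one thick ultrafilter extends $\lambda^{d-m}(\cU)$.
When $m=2$, it is \emph{$(2,\aleph_0)$-selective} if it is $(2,d)$-selective for all $d\geq 2$.
\end{defin}

\begin{defin}
A \emph{disjoint union of cliques} is a set $\bigcup_{a\in\mathcal A}[a]^2$ where $\mathcal A$ is a pairwise disjoint family.
An ultrafilter on $[X]^2$ is \emph{clique generated} if it has a base of such sets.
\end{defin}

\begin{lemma}\label{ToPairs}
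If $\cH$ is $\pi$-Ramsey then $\{[H]^2_\pi : H\in\cH\}$ generates a $(2,\aleph_0)$-selective ultrafilter $\cU$.
It has a base of disjoint unions of finite cliques, and $\pi(\cH)\RB\cU$.
\end{lemma}
\begin{proof}
By Definition~\ref{piRamsey} the sets $[H]^d_\pi$ generate an ultrafilter for each $d$, and $\lambda^{d-2}([H]^2_\pi)=[H]^d_\pi$.
The map that sends a pair in $[X]^2_\pi$ to the common value of $\pi$ on it is finite-to-one and takes $\cU$ to $\pi(\cH)$.
\end{proof}

\subsection{Fubini squares}
For an ultrafilter $\cV$ on $\omega$ the ultrafilters $\cV^{\otimes d}$ on $[\omega]^d$ are defined recursively.
Let $\cV^{\otimes 1}$ be $\cV$, identifying $a$ with $\{a\}$, and put $Y\subseteq[\omega]^{d+1}$ in $\cV^{\otimes(d+1)}$ if
$$Y'=\bigl\{s\in[\omega]^d : \{b>\max s : s\cup\{b\}\in Y\}\in\cV\bigr\}$$
belongs to $\cV^{\otimes d}$.
The next proof uses the same diagonal device as Puritz's characterization of tensor pairs \cite{Pu}.

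\begin{propo}\label{Fubini}
For every ultrafilter $\cV$ on $\omega$ the ultrafilter $\cV^{\otimes 2}$ is $(2,\aleph_0)$-selective.
If it is clique generated then $\cV$ is selective.
\end{propo}
\begin{proof}
Given $A\in\cV^{\otimes2}$, choose $a_0<a_1<\cdots$ in $A'$ so that $\{a_l,a_k\}\in A$ whenever $l<k$.
This shows that $\cV^{\otimes2}$ is thick.
It therefore suffices to prove that $\cV^{\otimes d}\subseteq\lambda^{d-2}(\cV^{\otimes2})$, which is trivial for $d=2$.
Assume it for $d$, let $Y\in\cV^{\otimes(d+1)}$, and choose $A\in\cV^{\otimes2}$ with $\lambda^{d-2}(A)\subseteq Y'$.
Let $B$ consist of the pairs $a<b$ such that $s\cup\{b\}\in Y$ for every $s\in Y'$ with $\max s=a$.
For each $a$ there are only finitely many such $s$, so $B\in\cV^{\otimes2}$.
Suppose that $t\in\lambda^{d-1}(A\cap B)$, and let $b=\max t$ and $s=t\setminus\{b\}$.
Then $s\in Y'$ and $\{\max s,b\}\in B$, so $t\in Y$ as required.

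If a disjoint union of cliques belongs to $\cV^{\otimes2}$, then the set of neighbours of some vertex is in $\cV$, and hence so is the clique containing that vertex.
So if $\cV^{\otimes2}$ is clique generated, every colouring of $[\omega]^2$ in two colours has a homogeneous set in $\cV$.
\end{proof}

\subsection{The need for finite cliques}
One might hope for a $\ZFC$ example whose cliques are essentially infinite.
This is not possible.
Recall that an ultrafilter is \emph{rapid} if for every increasing $f:\omega\to\omega$ it has a member $U$ with $|U\cap f(i)|\leq i$ for all $i$.
Miller \cite{Mi} showed that Laver's model for the Borel Conjecture has no rapid ultrafilters.

\begin{propo}
If a clique generated ultrafilter $\cU$ on $[\omega]^2$ contains no disjoint union of finite cliques, then $\max(\cU)$ is rapid.
\end{propo}
\begin{proof}
Let $f$ be increasing.
Choose $0=n_0<n_1<\cdots$ with $n_{k+1}\geq f(n_k)$ and let $I_k=[n_k,n_{k+1})$.
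The set $\bigcup_k[I_k\cup I_{k+1}]^2$ is not in $\cU$, since separating the even and odd $k$ writes it as the union of two disjoint unions of finite cliques.
Let $A\in\cU$ be a disjoint union of cliques that misses it, and let $U=\{\max s : s\in A\}\in\max(\cU)$.

If $i\in I_k$ then $f(i)\leq n_{k+2}$.
Every element of $U\cap n_{k+2}$ lies in one of $I_2,\dots,I_{k+1}$ and belongs to a clique of $A$ whose least element is below $n_k$.
There are at most $n_k$ such cliques and each meets each interval at most once.
Hence $|U\cap f(i)|\leq kn_k\leq i^2$.
Applying this with $i\mapsto f((i+1)^2)$ in place of $f$ yields a set $U$ with $|U\cap f(l)|\leq l$ for all $l$.
\end{proof}

\section{The construction}\label{Con}
An ultrafilter $\cV$ on $\omega$ is fixed throughout this section.
The plan is a recursion whose length $\kappa$ is a covering number for slaloms modulo $\cV$.
Each step deals with all the colourings captured by one slalom, so $\kappa$ steps are enough.
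Each step can be taken because the bad choices for it are captured by fewer than $\kappa$ slaloms.
Using a cardinal invariant in these two opposite ways goes back at least to Canjar's work with $\mathfrak d$ in \cite{Ca}.
The difficulty here is that the two uses involve slaloms with very different parameters.
Lemma~\ref{Stable} shows that the two covering numbers can nevertheless be made equal.

\subsection{Covering numbers}
The following cardinals are versions modulo $\cV$ of those studied by Goldstern and Shelah \cite{GS}.
For slalom numbers modulo ideals see \cite{CGMRS}.

\begin{defin}
Let $b$ and $h$ be functions from a cofinite subset of $\omega$ to the positive integers.
A \emph{$(b,h)$-slalom} is a function $S$ with $S(n)\subseteq b(n)$ and $|S(n)|\leq h(n)$ for all $n$.
It \emph{captures} $y\in\prod_n b(n)$ if $\{n : y(n)\in S(n)\}\in\cV$.
Let $\kappa(b,h)$ be the least size of a family of $(b,h)$-slaloms such that each $y\in\prod_nb(n)$ is captured by one of them.
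\end{defin}

Finite changes to $b$ and $h$ do not affect $\kappa(b,h)$.
If $b'\leq b$ and $h'\geq h$ then $\kappa(b',h')\leq\kappa(b,h)$, as is seen by intersecting each $S(n)$ with $b'(n)$.

\begin{lemma}\label{Stable}
Let $F:\omega\to\omega$ be increasing with $F(k)\geq 2k$ for all $k$.
Then there are $n_0\geq1$ and functions $h$ and $g$ on $\omega\setminus n_0$ such that:
\begin{enumerate}
\item\label{St1} $n\leq h(n)\leq g(n)$ for all $n\geq n_0$;
\item\label{St2} $\sum_{n_0\leq l<n}F(g(l))\leq h(n)$ for all $n\geq n_0$;
\item\label{St3} $\kappa(F\circ g,h)=\kappa(g,F\circ h)$, and this cardinal is infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_0=1$ and $u_{t+1}=F(u_t)$, so that $u_{t+1}\geq 2u_t$.
For $n\geq i\geq1$ put
$$h_i(n)=u_{n^2+i}\qquad\text{and}\qquad g_i(n)=u_{(n+1)^2-i}.$$
Since $g_{i+1}\leq g_i$ and $h_{i+1}\geq h_i$, the sequence of cardinals $\kappa(g_i,h_i)$ is non-increasing.
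So there is $i\geq1$ with $\kappa(g_i,h_i)=\kappa(g_{i+1},h_{i+1})$.
Let $n_0=i+1$, and let $h=h_i$ and $g=g_{i+1}$ on $\omega\setminus n_0$.
There $F\circ g=g_i$ and $F\circ h=h_{i+1}$, which gives the equality in (\ref{St3}).

For $n\geq n_0$ one has $g(n)/F(h(n))\geq 2^{2n-2i-1}$.
This implies (\ref{St1}), as $h(n)\geq 2^{n^2}$.
It also implies that finitely many $(g,F\circ h)$-slaloms cannot cover $g(n)$ when $n$ is large, so $\kappa(g,F\circ h)$ is infinite.
Finally, the terms of the sum in (\ref{St2}) are numbers $u_t$ with distinct $t\leq n^2-i$, so the sum is at most $2u_{n^2-i}\leq h(n)$.
\end{proof}

\subsection{A finite lemma}
Subsets of a relational structure will be identified with the substructures they induce.

\begin{defin}\label{RamseyClass}
In this paper a \emph{Ramsey class} is a class $\cK$ of finite linearly ordered relational structures, closed under isomorphism and substructures, such that:
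\begin{enumerate}
\item $\cK$ has arbitrarily large members, only countably many isomorphism types, and only one type with one point;
\item any two members of $\cK$ embed into a third;
\item\label{RP} for all $A,B\in\cK$ and $q\in\omega$ there is $C\in\cK$ such that any colouring of the copies of $A$ in $C$ with $q$ colours is constant on those lying inside some copy of $B$.
\end{enumerate}
A set $a\subseteq C$ is \emph{homogeneous} for a function $P$ on $\cP(C)$ if $P(s)=P(t)$ whenever $s$ and $t$ are isomorphic subsets of $a$.
\end{defin}

Fix a Ramsey class $\cK$.
Applying (\ref{RP}) once for each type of substructure of $B$ shows that for all $B\in\cK$ and $q\in\omega$ there is $C\in\cK$ such that every $P:\cP(C)\to q$ has a homogeneous copy of $B$.

\begin{notat}
Choose $A_r\in\cK$ for $r\geq1$ so that $|A_r|>r$ and each member of $\cK$ embeds into all but finitely many $A_r$.
Put $B_{r,r}=A_r$.
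By downward recursion on $k<r$ choose $B_{r,k}\in\cK$ so that every $P:\cP(B_{r,k})\to 2^r$ has a homogeneous copy of $B_{r,k+1}$.
Let
$$B_r=B_{r,0},\qquad N_r=2^{|B_r|},\qquad D_r=r|B_r|,\qquad \delta_r=\frac{1}{4N_r^{D_r+1}}.$$
\end{notat}

\begin{defin}\label{Tasks}
Let $J$ be a non-empty finite set.
For $H\subseteq J\times B_r$ and $j\in J$ write $H_j=\{v : (j,v)\in H\}$.
For $k\leq r$, say that $H$ is \emph{$k$-large} if
$$|\{j\in J : H_j\text{ contains a copy of }B_{r,k}\}|\geq\delta_r^k|J|.$$
A \emph{task} on $J\times B_r$ is a pair $(P,\varphi)$ with $P:J\times\cP(B_r)\to2$ and $\varphi:J\times B_r\to J$.
A set $G\subseteq J\times B_r$ \emph{meets} this task if:
\begin{enumerate}
\item\label{T1} $G_j$ is homogeneous for $P(j,\cdot)$ for every $j\in J$;
\item\label{T2} if $(j,v)\in G$ and $\varphi(j,v)\neq j$ then $G_{\varphi(j,v)}=\varnothing$.
\end{enumerate}
\end{defin}

The functions $\varphi$ will be needed only for Theorem~\ref{Succ}.
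The point of the next lemma is that $w_r$ does not depend on $g$.
Its proof follows the usual random construction of list decodable codes, and it uses McDiarmid's inequality \cite[Lemma~1.2]{Mc}: if $Y$ is a function of $t$ independent random variables and changing any one of them changes $Y$ by at most $c$, then
$$\Pr\bigl(|Y-\mathbb EY|\geq s\bigr)\leq 2e^{-2s^2/(tc^2)}\qquad\text{for all } s>0.$$

\begin{lemma}\label{Finite}
For each $r\geq1$ there is $w_r\in\omega$ such that for each $g\geq1$ there is a finite set $J=J(r,g)$, with $|J|>r\delta_r^{-r}$, for which the following holds.
For any set $S$ of at most $r$ tasks on $J\times B_r$ there are sets $G^i\subseteq J\times B_r$ for $i<g$ such that:
\begin{itemize}
\item each $G^i$ meets every task in $S$;
\item if $k<r$ and $H\subseteq J\times B_r$ is $k$-large, then $H\cap G^i$ is $(k+1)$-large for all but at most $w_r$ indices $i$.
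\end{itemize}
\end{lemma}
\begin{proof}
Write $N$, $D$ and $\delta$ for $N_r$, $D_r$ and $\delta_r$.
Put $L=2D\delta^{-r}$ and $\gamma=2\delta^{2r}/(L+1)^2$, and choose $w=w_r$ with $e^{\gamma w}\geq 2N$.
Given $g$, take $J$ so large that $|J|>r\delta^{-r}$ and $2^{|J|}>r(2g)^w$.

Let $S$ be given.
For $j\in J$ let
$$\Gamma(j)=\{\varphi(j,v) : (P,\varphi)\in S\text{ and }v\in B_r\}\setminus\{j\},$$
so that $|\Gamma(j)|\leq D$.
Let $J^*$ be the set of elements of $J$ that belong to $\Gamma(j)$ for at most $L$ values of $j$.
Then $|J\setminus J^*|\leq D|J|/L=\delta^r|J|/2$.

Choose $\xi(j)\in\cP(B_r)$ uniformly at random, independently for $j\in J$.
Define a random set $G\subseteq J\times B_r$ by letting $G_j=\xi(j)$ if
\begin{itemize}
\item $j\in J^*$,
\item $\xi(j)$ is homogeneous for $P(j,\cdot)$ for all $(P,\varphi)\in S$, and
\item $\xi(j')=\varnothing$ for all $j'\in\Gamma(j)\cap J^*$,
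\end{itemize}
and letting $G_j=\varnothing$ otherwise.
Then $G$ always meets every task in $S$.
Condition~(\ref{T1}) of Definition~\ref{Tasks} is clear.
For Condition~(\ref{T2}), if $G_j\neq\varnothing$ and $j'\in\Gamma(j)$ then either $j'\notin J^*$ or $\xi(j')=\varnothing$, and in both cases $G_{j'}=\varnothing$.

Now fix $k<r$ and a $k$-large set $H$.
Let $E$ be the set of $j\in J^*$ such that $H_j$ contains a copy of $B_{r,k}$, and note that $|E|\geq\delta^k|J|/2$.
The colourings in $S$ combine into one with at most $2^r$ values.
So for each $j\in E$ there is a copy $a_j\subseteq H_j$ of $B_{r,k+1}$ that is homogeneous for all the $P(j,\cdot)$ at once.
Let $Y$ be the number of $j\in E$ such that $\xi(j)=a_j$ and $\xi(j')=\varnothing$ for all $j'\in\Gamma(j)\cap J^*$.
For each such $j$ one has $(H\cap G)_j=a_j$.
Hence $H\cap G$ is $(k+1)$-large whenever $Y\geq\delta^{k+1}|J|$.

Each $j\in E$ is counted with probability at least $N^{-D-1}=4\delta$, so $\mathbb EY\geq2\delta^{k+1}|J|$.
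By the definition of $J^*$, changing one value of $\xi$ changes $Y$ by at most $L+1$.
McDiarmid's inequality with $s=\delta^{k+1}|J|\geq\delta^r|J|$ gives
\begin{equation}\label{Tail}
\Pr\bigl(H\cap G\text{ is not $(k+1)$-large}\bigr)\leq 2e^{-\gamma|J|}.
\end{equation}

Let $G^0,\dots,G^{g-1}$ be independent copies of $G$.
There are $r$ choices for $k$, at most $N^{|J|}$ choices for $H$, and at most $g^w$ sets of $w$ indices.
By (\ref{Tail}), the probability that some $k$ and some $k$-large $H$ have $w$ or more exceptional indices is at most
$$r\,N^{|J|}\,g^w\,\bigl(2e^{-\gamma|J|}\bigr)^w\leq r(2g)^w2^{-|J|}<1.$$
So some outcome satisfies the lemma.
\end{proof}

\subsection{The recursion}\label{Rec}
Choose an increasing $F:\omega\to\omega$ with $F(k)\geq2k$ such that, whenever $1\leq r\leq k$, the number $F(k)$ is at least as large as each of
\begin{itemize}
\item $w_r$,
\item the cardinality of $J(r,k)\times B_r$,
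\item the number of tasks on $J(r,k)\times B_r$.
\end{itemize}
Let $n_0$, $h$ and $g$ be given by Lemma~\ref{Stable} and put
$$\kappa=\kappa(F\circ g,h)=\kappa(g,F\circ h).$$

\begin{notat}
For $n\geq n_0$ let $J_n=J(h(n),g(n))$, $Z_n=\{n\}\times J_n$ and $X_n=Z_n\times B_{h(n)}$.
Let $Z=\bigcup_nZ_n$ and $X=\bigcup_nX_n$, and let $\pi:X\to Z$ be the projection.
Points of $X_n$ and $Z_n$ are said to have \emph{level} $n$.
The set $X_n$ is identified with $J_n\times B_{h(n)}$, and each of its blocks is regarded as a copy of the structure $B_{h(n)}$.
\end{notat}

Since $h(n)\leq g(n)$, there are at most $F(g(n))$ tasks on $X_n$.
Also, (\ref{St2}) of Lemma~\ref{Stable} and the lower bound on $|J|$ in Lemma~\ref{Finite} give
\begin{equation}\label{Growth}
\sum_{n_0\leq l<n}|X_l|\leq h(n)<\delta_{h(n)}^{h(n)}|J_n|.
\end{equation}

\begin{defin}
A set $H\subseteq X$ is \emph{large} if there is $k\in\omega$ such that
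$$\{n : k<h(n)\text{ and }H\cap X_n\text{ is $k$-large}\}\in\cV.$$
A \emph{task on $X$} is a sequence $\tau$ such that $\tau(n)$ is a task on $X_n$ for each $n\geq n_0$.
A set $G\subseteq X$ \emph{meets} $\tau$ if $G\cap X_n$ meets $\tau(n)$ for every $n$.
\end{defin}

So a task on $X$ amounts to a pair $(P,\varphi)$, where $P$ colours the subsets of each block in two colours and $\varphi:X\to Z$ preserves levels.
A set $G$ meets it if the trace of $G$ on each block is homogeneous for $P$ and
\begin{equation}\label{Indep}
\varphi(x)=\pi(x)\quad\text{whenever }x\in G\text{ and }\varphi(x)\in\pi[G].
\end{equation}
Note that $X$ is large, that supersets of large sets are large, and that a large set contains a copy of $A_{h(n)}$ within a block of level $n$ for infinitely many $n$.

\begin{theor}\label{Filter}
There is a filter $\cH$ on $X$ such that:
\begin{enumerate}
\item every member of $\cH$ is large;
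\item\label{F2} every task on $X$ is met by a member of $\cH$;
\item\label{F3} $\pi(\cH)$ is an ultrafilter whose image under the level function is $\cV$.
\end{enumerate}
\end{theor}
\begin{proof}
Since $\kappa=\kappa(F\circ g,h)$, there are sequences $S_\alpha$ for $\alpha<\kappa$ such that $S_\alpha(n)$ is a set of at most $h(n)$ tasks on $X_n$ and, for every task $\tau$ on $X$, there is $\alpha$ with $\{n : \tau(n)\in S_\alpha(n)\}\in\cV$.
Sets $G_\alpha\subseteq X$ will be chosen for $\alpha<\kappa$ so that:
\begin{itemize}
\item $G_\alpha\cap X_n$ meets every task in $S_\alpha(n)$, for every $n$;
\item the intersection of any finitely many of the $G_\alpha$ is large.
\end{itemize}

Suppose that $G_\beta$ has been chosen for all $\beta<\alpha$.
Let $\mathcal F$ consist of $X$ and all finite intersections of these sets.
As $\kappa$ is infinite, $|\mathcal F|<\kappa$.
For each $n$ let $G^i_n\subseteq X_n$, for $i<g(n)$, be the sets that Lemma~\ref{Finite} provides for $S_\alpha(n)$.
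For each $H\in\mathcal F$ fix $k_H\in\omega$ and $V_H\in\cV$ such that $k_H<h(n)$ and $H\cap X_n$ is $k_H$-large for all $n\in V_H$.
Define
$$T_H(n)=\begin{cases}
\{i<g(n) : H\cap G^i_n\text{ is not $(k_H+1)$-large}\}&\text{if }n\in V_H\\
\varnothing&\text{otherwise.}
\end{cases}$$
Then $|T_H(n)|\leq w_{h(n)}\leq F(h(n))$, so $T_H$ is a $(g,F\circ h)$-slalom.
Since $|\mathcal F|<\kappa=\kappa(g,F\circ h)$, there is $y\in\prod_ng(n)$ that is captured by no $T_H$.
Let
$$G_\alpha=\bigcup_nG_n^{y(n)}.$$
For each $H\in\mathcal F$ the set of $n\in V_H$ such that $y(n)\notin T_H(n)$ and $k_H+1<h(n)$ belongs to $\cV$.
For these $n$ the set $H\cap G_\alpha\cap X_n$ is $(k_H+1)$-large.
Hence $H\cap G_\alpha$ is large, and the recursion continues.

By Zorn's Lemma let $\cH$ be maximal among the filters that consist of large sets and contain every $G_\alpha$.
By maximality, any set whose intersection with each member of $\cH$ is large belongs to $\cH$.
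In particular $X_V=\bigcup_{n\in V\setminus n_0}X_n\in\cH$ for every $V\in\cV$.
Given a task $\tau$, choose $\alpha$ such that $V=\{n : \tau(n)\in S_\alpha(n)\}\in\cV$.
Then $G_\alpha\cap X_V$ belongs to $\cH$ and meets $\tau$, which proves (\ref{F2}).

For (\ref{F3}) it remains to see that $\pi(\cH)$ is an ultrafilter.
If it contains neither $W$ nor $Z\setminus W$, then there is $H\in\cH$ such that neither $H\cap\pi^{-1}(W)$ nor $H\setminus\pi^{-1}(W)$ is large.
But if $k<h(n)$ and $H\cap X_n$ is $k$-large, then one of these two sets has a $(k+1)$-large trace on $X_n$, because $\delta_r\leq1/2$ and $B_{r,k+1}$ embeds into $B_{r,k}$.
The same one works for a set of $n$ in $\cV$, and this is a contradiction.
\end{proof}

\begin{notat}
For non-empty $A\in\cK$ and $H\subseteq X$ let $\binom HA$ be the set of copies of $A$ that are contained in the trace of $H$ on a single block.
\end{notat}

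\begin{corol}\label{Types}
For each non-empty $A\in\cK$ the sets $\binom HA$ with $H\in\cH$ generate an ultrafilter $\cU_A$ on $[X]^{|A|}$, and $\cV\RB\cU_A$.
In particular, $\cH$ is an ultrafilter.
\end{corol}
\begin{proof}
These sets are closed under finite intersections, and they are non-empty because members of $\cH$ are large.
Let $Y\subseteq[X]^{|A|}$, let $P$ be the characteristic function of $Y$, and let $G\in\cH$ meet the task $(P,\pi)$.
Let $W$ be the set of $z\in Z$ such that every copy of $A$ in $G\cap\pi^{-1}\{z\}$ belongs to $Y$.
By homogeneity, if $z\notin W$ then no copy of $A$ in $G\cap\pi^{-1}\{z\}$ belongs to $Y$.
One of $G\cap\pi^{-1}(W)$ and $G\setminus\pi^{-1}(W)$ is a member $H$ of $\cH$, and $\binom HA$ is either contained in $Y$ or disjoint from it.
Sending each element of $\binom XA$ to its level is a finite-to-one map taking $\cU_A$ to $\cV$.
The last assertion is the case $|A|=1$.
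\end{proof}

\section{Applications}\label{App}
\subsection{Clique generated $(2,\aleph_0)$-selective ultrafilters}
\begin{theor}\label{Main}
For every ultrafilter $\cV$ on $\omega$ there are a finite-to-one map $\pi$ on a countable set and a $\pi$-Ramsey ultrafilter $\cH$ such that $\cV\RB\pi(\cH)$.
\end{theor}
\begin{proof}
By Ramsey's Theorem the finite linear orders form a Ramsey class.
Let $\pi$ and $\cH$ be constructed from this class as in \S\ref{Rec}.
If $A$ is the linear order with $d$ points then $\binom HA=[H]^d_\pi$, so $\cH$ is $\pi$-Ramsey by Corollary~\ref{Types}.
The level function is finite-to-one on $Z$ and takes $\pi(\cH)$ to $\cV$.
\end{proof}

\begin{corol}\label{MainCor}
For every ultrafilter $\cV$ on $\omega$ there is a $(2,\aleph_0)$-selective ultrafilter $\cU$ on $[\omega]^2$ that has a base of disjoint unions of finite cliques and satisfies $\cV\RB\cU$.
There are $2^{\mathfrak c}$ pairwise non-isomorphic $(2,\aleph_0)$-selective ultrafilters with such a base.
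\end{corol}
\begin{proof}
Identify $X$ with $\omega$ and combine Theorem~\ref{Main} with Lemma~\ref{ToPairs}.
For the second assertion, there are $2^{\mathfrak c}$ choices of $\cV$, and at most $\mathfrak c$ of them are Rudin--Keisler below any one isomorphism class.
\end{proof}

Thus every model with no nowhere dense ultrafilters, including the original model of \cite{Sh} and the models of \cite{CZ} with large continuum, satisfies the conclusion of the main theorem of \cite{RS} in the strong form described in \S\ref{intro}.
Questions~3.1, 3.2 and 3.3 of \cite{RS} ask whether it is consistent that there are no $(2,3)$-selective ultrafilters, no $(2,\aleph_0)$-selective ultrafilters, and no $(2,\aleph_0)$-selective ultrafilters containing a disjoint union of finite cliques.
Corollary~\ref{MainCor} answers all three, while Proposition~\ref{Fubini} already answers the first two.

\subsection{Immediate successors in the Rudin--Keisler order}
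The standard fact will be used that if $\psi(\cW)=\cW$ then $\psi$ is the identity on a member of $\cW$; see \cite[\S9]{CN}.

\begin{theor}\label{Succ}
Let $\pi$ and $\cH$ be as in the proof of Theorem~\ref{Main} and let $\cW=\pi(\cH)$.
Then $\cH\not\RK\cW$, and if $\cW\RK\mathcal Y\RK\cH$ then either $\mathcal Y\RK\cW$ or $\cH\RK\mathcal Y$.
Hence above every ultrafilter on $\omega$ there is one with an immediate successor in the Rudin--Keisler order.
\end{theor}
\begin{proof}
Let $f$ be any function on $X$.
Colouring pairs according to whether $f$ identifies them shows that there is $H\in\cH$ such that $f\restriction H$ is either constant on each block or one-to-one on each block.
This will be used twice.

\begin{claim}
If $\varphi:X\to Z$ and $\varphi(\cH)=\cW$ then $\varphi=\pi$ on a member of $\cH$.
\end{claim}
There is $H\in\cH$ on which $\varphi$ always raises the level, always lowers it, or always preserves it.

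Suppose that it raises the level.
Then $W=\varphi[H]\in\cW$, and (\ref{Growth}) gives $|W\cap Z_n|<\delta_{h(n)}^{h(n)}|J_n|$ for all $n$.
So $\pi^{-1}(W)$ is not large, although it belongs to $\cH$.

Suppose that it lowers the level.
Shrink $H$ so that $\varphi\restriction H$ is constant on each block or one-to-one on each block.
In the second case (\ref{Growth}) shows that $H$ has at most $h(n)<|A_{h(n)}|$ points in each block of level $n$, so $H$ is not large.
In the first case $\varphi=\psi\circ\pi$ on $H$ for some $\psi:Z\to Z$.
Then $\psi(\cW)=\cW$, yet $\psi$ moves every point of $\pi[H]\in\cW$.
Both cases are impossible.

So $\varphi$ preserves the level on $H$, and after changing it off $H$ it may be assumed to do so everywhere.
Let $G\in\cH$ meet the task $(P,\varphi)$, where $P$ is constant.
Since $\pi[G]\in\cW=\varphi(\cH)$, the set $G\cap\varphi^{-1}(\pi[G])$ belongs to $\cH$.
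By (\ref{Indep}), $\varphi=\pi$ on this set.
This proves the claim.

If $\psi(\cW)=\cH$ then $\psi\circ\pi$ is the identity on some $H\in\cH$.
This would make $\pi$ one-to-one on $H$, whereas $[H]^2_\pi\neq\varnothing$.
Hence $\cH\not\RK\cW$.

Finally, suppose that $\mathcal Y=f(\cH)$ and $\cW=e(\mathcal Y)$.
By the claim there is $H\in\cH$ on which $e\circ f=\pi$, and it may be assumed that $f\restriction H$ is constant on each block or one-to-one on each block.
In the first case $f\restriction H$ factors through $\pi$, so $\mathcal Y\RK\cW$.
In the second case $f$ is one-to-one on all of $H$, because $f(x)$ determines the block of $x$, and so $\cH\RK\mathcal Y$.
\end{proof}

\subsection{The dimensions in which an ultrafilter is selective}
By a theorem of Kunen, a $(1,2)$-selective ultrafilter is $(1,d)$-selective for all $d$.
For $m\geq2$ the picture is quite different.
A thick ultrafilter that is not weakly $(2,3)$-selective is constructed in \cite[\S5]{BZ}, and further examples are given in \cite[\S7]{BZ}.
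It will now be shown that, apart from some obvious restrictions, every pattern occurs.
The use of structural Ramsey theorems to separate partition properties of ultrafilters goes back to Baumgartner and Taylor \cite{BT}.

Given a set $\Delta$ of integers greater than $1$, a \emph{$\Delta$-system} here means a finite linearly ordered set together with a family of its subsets, called \emph{edges}, whose sizes belong to $\Delta$.
Embeddings preserve the order, edges and non-edges.
A system is \emph{irreducible} if any two of its points lie in a common edge.

\begin{theor}[Ne\v{s}et\v{r}il and R\"odl \cite{NR1,NR2}]\label{NR}
If $\Delta$ is finite and $\mathcal E$ is a family of irreducible $\Delta$-systems, then the class of $\Delta$-systems into which no member of $\mathcal E$ embeds satisfies Condition~(\ref{RP}) of Definition~\ref{RamseyClass}.
\end{theor}

\begin{theor}\label{Spec}
For $m\geq2$ and $S,T\subseteq\omega\setminus m$ the following are equivalent:
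\begin{enumerate}
\item\label{Sp1} there is a thick ultrafilter $\cU$ on $[\omega]^m$ that is $(m,d)$-selective exactly when $d\in S$ and weakly $(m,d)$-selective exactly when $d\in T$;
\item\label{Sp2} $m\in S\subseteq T$ and $T$ is an initial segment of $\omega\setminus m$.
\end{enumerate}
When these hold, $\cU$ can be chosen so that $\cV\RB\cU$ for any given ultrafilter $\cV$ on $\omega$.
\end{theor}
\begin{proof}
Assume (\ref{Sp1}).
By Ramsey's Theorem the non-thick subsets of $[\omega]^d$ form an ideal, so every thick filter extends to a thick ultrafilter.
Moreover, $\lambda^{d-m}$ takes thick filters to thick filters.
It follows that $m\in S\subseteq T$.
If $d\notin T$ then there are distinct thick ultrafilters $\cU_0$ and $\cU_1$ extending $\lambda^{d-m}(\cU)$.
The thick filters $\lambda^1(\cU_0)$ and $\lambda^1(\cU_1)$ both extend $\lambda^{d+1-m}(\cU)$ and contain disjoint sets, so $d+1\notin T$.

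Now assume (\ref{Sp2}).
Let $\ell$ be the least element of $(\omega\setminus m)\setminus T$ and let $\Delta=\{m,\ell\}\cup(T\setminus S)$, omitting $\ell$ if $T=\omega\setminus m$.
In a $\Delta$-system, call a set of at least $m$ points \emph{complete} if all its $m$-element subsets are edges.
Let $\cK$ be the class of $\Delta$-systems in which, for each $d\in T\setminus S$, no edge of size $d$ is contained in a complete set of size $d+1$.

Complete systems are irreducible because $m\geq2$.
So $\cK$ is defined by omitting irreducible systems, and it is closed under disjoint unions.
Any one instance of Condition~(\ref{RP}) of Definition~\ref{RamseyClass} involves only finitely many sizes of edges, and hence follows from Theorem~\ref{NR} applied to a finite subset of $\Delta$.
Thus $\cK$ is a Ramsey class.
Let $\cH$ and the ultrafilters $\cU_A$ be obtained from $\cK$ and $\cV$ as in Corollary~\ref{Types}, and identify $X$ with $\omega$.

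For $d\geq m$ let $K_d\in\cK$ be the system on $d$ points whose edges are exactly the $m$-element subsets.
Each $\cU_{K_d}$ is thick, since $\lambda^{e-d}\bigl(\binom H{K_d}\bigr)\supseteq\binom H{K_e}\neq\varnothing$ for all $e\geq d$ and $H\in\cH$.
Let $\cU=\cU_{K_m}$.
Let $\mathcal C_d$ be the finite set of isomorphism types of complete members of $\cK$ with $d$ points.
Since $m\geq2$, a set all of whose $m$-element subsets lie within blocks is contained in a single block.
Therefore
$$\lambda^{d-m}\left(\binom H{K_m}\right)=\bigcup_{A\in\mathcal C_d}\binom HA,$$
and the sets on the right are pairwise disjoint.
It follows that the ultrafilters extending $\lambda^{d-m}(\cU)$ are exactly the $\cU_A$ for $A\in\mathcal C_d$, and that these are distinct.
Note also that a member of $\mathcal C_d$ has no edge of size $e$ when $e<d$ and $e\in T\setminus S$.
There are now three cases.

If $d\in S$ then $\mathcal C_d=\{K_d\}$, so $\cU$ is $(m,d)$-selective.

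If $d\in T\setminus S$ then $\mathcal C_d=\{K_d,K_d^*\}$, where $K^*_d$ is obtained from $K_d$ by making the whole set an edge.
So $\cU$ is not $(m,d)$-selective.
A member of $\lambda^1\bigl(\binom X{K_d^*}\bigr)$ would be a complete subset of a block having size $d+1$ and containing an edge of size $d$.
There is no such set, so $\cU_{K_d^*}$ is not thick and $\cU$ is weakly $(m,d)$-selective.

If $d\notin T$ then $d\geq\ell>m$.
For $e\geq\ell$ let $K'_e\in\cK$ be the system on $e$ points whose edges are all the subsets of size $m$ or $\ell$.
Then $K'_d\in\mathcal C_d\setminus\{K_d\}$, and $\cU_{K'_d}$ is thick for the same reason as $\cU_{K_d}$.
So $\cU$ is not weakly $(m,d)$-selective.
\end{proof}

For example, it is a theorem of $\ZFC$ that some ultrafilter is $(2,d)$-selective for all $d\geq4$ without being $(2,3)$-selective, and that for each $n\geq2$ some ultrafilter is $(2,d)$-selective for $2\leq d\leq n$ without being weakly $(2,n+1)$-selective.

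\subsection{Final remarks}
The ultrafilter $\pi(\cH)$ of Theorem~\ref{Main} is not $\cV$ itself but an extension of it.
This is forced by the method, because Lemma~\ref{Finite} needs many blocks on each level.
Whether it can be avoided is not settled here.

\begin{quest}
Does $\ZFC$ prove that every ultrafilter on $\omega$ has the form $\pi(\cH)$ for some finite-to-one $\pi$ and some $\pi$-Ramsey ultrafilter $\cH$?
\end{quest}

Theorem~\ref{Succ} has the same limitation, which suggests the following.

\begin{quest}
Does $\ZFC$ prove that every ultrafilter on $\omega$ has an immediate successor in the Rudin--Keisler order?
\end{quest}

\begin{thebibliography}{99}
\bibitem{BZ} D.~Barto\v{s}ov\'a and A.~Zucker, \emph{Fra\"iss\'e structures and a conjecture of Furstenberg}, Comment. Math. Univ. Carolin. \textbf{60} (2019), 1--24.
\bibitem{Ba} J.~E. Baumgartner, \emph{Ultrafilters on $\omega$}, J. Symbolic Logic \textbf{60} (1995), 624--639.
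\bibitem{BT} J.~E. Baumgartner and A.~D. Taylor, \emph{Partition theorems and ultrafilters}, Trans. Amer. Math. Soc. \textbf{241} (1978), 283--309.
\bibitem{Bl} A.~Blass, \emph{Orderings of ultrafilters}, Ph.D. thesis, Harvard University, 1970.
\bibitem{CZ} J.~Cancino-Manr\'iquez and J.~Zapletal, \emph{On the Isbell problem}, arXiv:2410.08699.
\bibitem{Ca} R.~M. Canjar, \emph{Cofinalities of countable ultraproducts: the main theorem}, Notre Dame J. Formal Logic \textbf{30} (1989), 539--542.
\bibitem{CGMRS} M.~A. Cardona, V.~Gavalov\'a, D.~A. Mej\'ia, M.~Repick\'y and J.~\v{S}upina, \emph{Slalom numbers}, arXiv:2406.19901.
\bibitem{CN} W.~W. Comfort and S.~Negrepontis, \emph{The theory of ultrafilters}, Springer, 1974.
\bibitem{FW} D.~V. Feldman and A.~Wilce, \emph{Maximal filters in the lattice of partitions of an infinite set}, arXiv:2609.26201.
\bibitem{GS} M.~Goldstern and S.~Shelah, \emph{Many simple cardinal invariants}, Arch. Math. Logic \textbf{32} (1993), 203--221.
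\bibitem{Ku} K.~Kunen, \emph{Some points in $\beta N$}, Math. Proc. Cambridge Philos. Soc. \textbf{80} (1976), 385--398.
\bibitem{Mc} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. \textbf{141}, Cambridge Univ. Press, 1989, 148--188.
\bibitem{Mi} A.~W. Miller, \emph{There are no $Q$-points in Laver's model for the Borel conjecture}, Proc. Amer. Math. Soc. \textbf{78} (1980), 103--106.
\bibitem{NR1} J.~Ne\v{s}et\v{r}il and V.~R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A \textbf{22} (1977), 289--312.
\bibitem{NR2} J.~Ne\v{s}et\v{r}il and V.~R\"odl, \emph{Ramsey classes of set systems}, J. Combin. Theory Ser. A \textbf{34} (1983), 183--201.
\bibitem{PRRS} J.~Pelant, J.~Reiterman, V.~R\"odl and P.~Simon, \emph{Ultrafilters on $\omega$ and atoms in the lattice of uniformities II}, Topology Appl. \textbf{30} (1988), 107--125.
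\bibitem{PS} N.~L. Poliakov and D.~I. Saveliev, \emph{On embedding of partially ordered sets in $(\beta\omega,\leq_{RK})$}, arXiv:2511.19354.
\bibitem{Pu} C.~Puritz, \emph{Skies, constellations and monads}, Contributions to Non-Standard Analysis, North-Holland, 1972, 215--243.
\bibitem{RS} D.~Raghavan and J.~Stepr\=ans, \emph{Adding ultrafilters to Shelah's model for no nowhere dense ultrafilters}, arXiv:2408.04446.
\bibitem{Sh} S.~Shelah, \emph{There may be no nowhere dense ultrafilter}, Logic Colloquium '95 (Haifa), Lecture Notes Logic \textbf{11}, Springer, 1998, 305--324.
\end{thebibliography}
\end{document}
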